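\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fl}{{\mathbb{F}\ell}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}

\title[Structure constants count points]{Structure Constants for Grothendieck
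Polynomials via Counting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Schubert structure constant in the $K$-theory of the flag
manifold is, up to its predicted sign, the answer to an enumerative problem.
To three permutations we attach an explicit square system of polynomial
equations, all of whose solutions are simple. The number of solutions is a
structure constant for $\calH$-polynomials, and the number of solutions in a
certain polydisc is a structure constant for Grothendieck polynomials. This
proves Brion's theorem on signs in type $A$ by counting, and it gives a
randomized polynomial time test for the vanishing of the constants of the first
kind. The main tool is a coincidence theorem of holomorphic Lefschetz type.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Grothendieck polynomials $\calG_w$ of Lascoux and
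Sch\"utzenberger~\cite{LS82} represent the Schubert basis of the $K$-theory of
the flag manifold. Their multiplication is governed by integers $c^w_{u,v}$,
\[
  \calG_u\cdot\calG_v\ =\ \sum_w c^w_{u,v}\,\calG_w\,. \leqno{(1)}
\]
Lenart, Robinson, and Sottile~\cite{LRS} showed that these integers also control
every substitution of sets of variables into a Grothendieck polynomial, and they
pointed out how few formulas for them were available. Positive rules are known in
special cases, among them Grassmannians~\cite{Bu02}, Pieri
products~\cite{LeSo07}, and flag varieties with at most three
steps~\cite{KZ}. No general rule is known.

Put $d:=\ell(w)-\ell(u)-\ell(v)$. When $d=0$, the number $c^w_{u,v}$ has a
positive description nonetheless: it counts the points common to three Schubert
varieties in general position~\cite{Kl74}. When $d>0$, that intersection has
dimension $d$, and $c^w_{u,v}$ is the Euler characteristic of a sheaf on it.
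Brion~\cite{Br02} proved Buch's conjecture that $(-1)^dc^w_{u,v}\geq0$ by showing
that only one cohomology group of this sheaf is nonzero. His argument determines
the sign, but produces no objects to count.

We produce such objects for all $u$, $v$, and $w$. They are flags, cut out on the
triple intersection by one matrix equation. Theorem~\ref{T:main} states that
$(-1)^dc^w_{u,v}$ is the number of solutions to this equation that lie in a
certain polydisc. The number of all solutions is a structure constant for the
dual basis of $\calH$-polynomials, and every such constant arises in this way.
We know of no earlier enumerative interpretation of either family. Ours is the
analog in $K$-theory of Kleiman's count. It is not a combinatorial rule, which is
lacking even for $d=0$, and it does not place these numbers in $\#\mathrm{P}$.

A conormal vector to a Schubert cell is an endomorphism that lowers two flags.
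Our idea is to replace it by a map from these two flags to a second, unrelated
pair in the same relative position. This changes the cotangent bundle of the
triple intersection into a new bundle of rank $d$, whose Euler number is
$(-1)^dc^w_{u,v}$. That it is a bundle at all, and that the zeros of its sections
can be controlled, does not follow from the usual general position arguments. We
prove instead that a degeneracy which occurs for every choice of the second set
of flags must also occur when the two sets coincide. There it contradicts
Kleiman's theorem.

Several ingredients have precedents. Conormal spaces of Schubert cells are the
basis of Purbhoo's vanishing criterion~\cite{Pu06}, which Pak and
Robichaux~\cite{PR25} made into a randomized algorithm. Letting the source and
target of a linear map vary independently is familiar from
quivers~\cite{DSW07}, and from the bundle that cuts out the diagonal of a flag
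manifold~\cite{Fu92}. Euler characteristics of sheaves are turned into Chern
numbers on the permutohedral variety in~\cite{BEST}. Topological Euler
characteristics are counted by critical points in~\cite{Hu13}, and their signs for
triple intersections of Schubert cells are found in~\cite{SSW}. Gillespie and
Levinson~\cite{GL17} relate the case $d=1$ on Grassmannians to real Schubert
curves. Our coincidence theorem is a form of the holomorphic Lefschetz
formula~\cite{AB68}, used in the spirit of Bloch and Srinivas~\cite{BS83}.

Sections~\ref{S:matrices} and~\ref{S:poly} fix notation for permutations and
for the two families of polynomials. In Section~\ref{S:bundles} we realize both
families as Segre classes of bundles on resolutions of Schubert varieties.
Section~\ref{S:main} contains the main theorem, which we derive from a general
position theorem. Section~\ref{S:degree} draws some consequences. The general
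position theorem is proved in Section~\ref{S:coincidence}.

\section{Permutations and triangular matrices}\label{S:matrices}

Let $\calS_n$ be the symmetric group, with simple transpositions $s_i$, longest
element $\omega_0$, and Bruhat order $\leq$. Set $N:=\binom n2$. We identify
$w\in\calS_n$ with the matrix sending $e_k$ to $e_{w(k)}$. An {\bf inversion} of
$w$ is a pair $(i,j)$ with $i<j$ and $w(i)>w(j)$. There are $\ell(w)$ of them.

Write $B$ and $B^-$ for the groups of upper and lower triangular matrices in
$GL_n(\C)$, $\fb$ and $\fb^-$ for their Lie algebras, and $U$ and $U^-$ for their
unitriangular subgroups. Let $\fh$ be the space of diagonal matrices. For
$w\in\calS_n$ define
\begin{align*}
 \fn_w\ &:=\ \{\text{matrices supported on the inversions of }w\},\\
 U_w\ &:=\ \{t\in U\mid t_{ij}=0\text{ for every inversion $(i,j)$ of }w\},
\end{align*}
and let $U^-_w$ be the transpose of $U_w$. Then
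$\fh\oplus\fn_w=\fb\cap w^{-1}\fb^-w$ and $U^-_w=U^-\cap w^{-1}U^-w$. The Bruhat
decomposition provides an isomorphism
\begin{equation}\label{E:Bruhat}
  B^-\times U_w\ \xrightarrow{\ \sim\ }\ B^-wB\,,\qquad (\beta,t)\mapsto\beta wt\,.
\end{equation}

For $y\in\calS_n$, put $m_k:=\#\{j>k\mid y(j)<y(k)\}$. The {\bf standard word} of
$y$ is the concatenation, for $k=1,\dotsc,n$, of the {\bf blocks}
\begin{equation}\label{E:block}
   (k+m_k-1,\ k+m_k-2,\ \dotsc,\ k)\,.
\end{equation}
It is a reduced word for $y$. The product of its first $k$ blocks agrees with $y$
in positions $1,\dotsc,k$ and increases thereafter.

\section{Grothendieck polynomials and $\calH$-polynomials}\label{S:poly}

We follow the conventions of~\cite[\S3]{LRS}; see also~\cite{La90}. Let $\Lambda$
be the quotient of $\Z[x_1,\dotsc,x_n]$ by the ideal generated by symmetric
polynomials without constant term. The operators
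$\partial_i:=(1-s_i)/(x_i-x_{i+1})$ and $\pi_i:=\partial_i(1-x_{i+1})$ act on
$\Lambda$. Both the $\pi_i$ and the $\mu_i:=\pi_i-1$ obey the braid relations, so
that $\pi_w$ and $\mu_w$ are defined by any reduced word. With
$x^\delta:=x_1^{n-1}x_2^{n-2}\dotsb x_{n-1}$, set
\[
  \calG_w\ :=\ \pi_{w^{-1}\omega_0}\,x^\delta\,,\qquad
  \calH_w\ :=\ \mu_{w^{-1}\omega_0}\,x^\delta
     \ =\ \sum_{v\geq w}(-1)^{\ell(v)-\ell(w)}\calG_v\,.
\]
Each family is a basis of $\Lambda$. Under the identification of $\Lambda$ with
the $K$-theory of the flag manifold, $\calG_w$ is the class of the structure sheaf
of a Schubert variety, and $\calH_w$ is the class of the ideal sheaf of its
boundary. We write $c^w_{u,v}$ for the structure constants of the first basis, as
in~(1), and $\wt c^{\,w}_{u,v}$ for those of the second.

It is convenient to remove the signs. Put
\[
  G_w(x):=(-1)^{\ell(w)}\calG_w(-x)\,,\qquad H_w(x):=(-1)^{\ell(w)}\calH_w(-x)\,.
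\]
These have structure constants $(-1)^dc^w_{u,v}$ and $(-1)^d\wt c^{\,w}_{u,v}$, and
$H_w=\sum_{v\geq w}G_v$. They are obtained from $x^\delta$ in the same way as
before, using the operators
\[
  p_i\ :=\ \partial_i(1+x_{i+1})\qquad\text{and}\qquad
  q_i\ :=\ p_i+1\ =\ (1+x_i)\partial_i\,.
\]
We have $p_iG_w=G_{ws_i}$ if $ws_i<w$, and $p_iG_w=-G_w$ otherwise. The constant
term $G_w(0)$ is $1$ for the identity permutation and $0$ for all others. For
$P\in\Lambda$, define $\langle P\rangle:=(p_{\omega_0}P)(0)$.

\begin{lemma}\label{L:dual}
 For $P\in\Lambda$ and $u,v\in\calS_n$,
 \[
   \langle PG_u\rangle=(p_{\omega_0u}P)(0)\,,\qquad
   \langle PH_u\rangle=(q_{\omega_0u}P)(0)\,,\qquad
   \langle G_vH_u\rangle=\delta_{v,\,\omega_0u}\,.
 \]
\end{lemma}

\begin{proof}
 Since $p_iQ$ is symmetric in $x_i$ and $x_{i+1}$, we have
 $p_i(P\cdot p_iQ)=p_iP\cdot p_iQ$. As $p_{\omega_0}=p_{\omega_0s_i}p_i$, the
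 operators $p_i$ and $q_i$ are self-adjoint for the form $\langle PQ\rangle$.
 Also $Px^\delta=P(0)x^\delta$ in $\Lambda$, so $\langle Px^\delta\rangle=P(0)$.
 The first two formulas follow.

 For the third, we show that $(q_yG_v)(0)=\delta_{v,y}$ by induction on $\ell(y)$.
 Suppose that $ys_i<y$, so that $q_y=q_{ys_i}q_i$. If $vs_i>v$, then $q_iG_v=0$
 and $v\neq y$. If $vs_i<v$, then $q_iG_v=G_{vs_i}+G_v$ and $v\neq ys_i$, so the
 induction hypothesis gives $\delta_{vs_i,ys_i}$.
\end{proof}

Thus the two bases are dual, and with $d=\ell(w)-\ell(u)-\ell(v)$ we have
\begin{align}
  \langle G_uG_vH_{\omega_0w}\rangle\ &=\ (-1)^d\,c^w_{u,v}\,,\label{E:c}\\
  \langle H_uG_vH_{\omega_0w}\rangle\ &=\ (-1)^d\,\wt c^{\;\omega_0v}_{u,\,\omega_0w}
    \ =\ \sum_{u'\geq u}(-1)^{\ell(w)-\ell(u')-\ell(v)}c^w_{u',v}\,.\label{E:ctilde}
\end{align}

\section{Two bundles on a resolution of a Schubert variety}\label{S:bundles}

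Let $\Fl$ be the manifold of complete flags $V=(V_1\subset\dotsb\subset V_n)$ in
$\C^n$. We identify $H^*(\Fl)$ with $\Lambda$ by $x_k=c_1((V_k/V_{k-1})^*)$. Let
$V^0$ and $\Phi$ be the flags fixed by $B$ and by $B^-$. For any two flags, set
\[
  \fb(F,F'):=\{\xi\mid \xi F_j\subset F'_j\ \ \forall j\}\,,\qquad
  \fn(F,F'):=\{\xi\mid \xi F_j\subset F'_{j-1}\ \ \forall j\}\,,
\]
where $\xi$ ranges over $n\times n$ matrices. We regard a matrix as the list of
its rows, which are covectors. Then we have vector bundles on $\Fl$,
\[
  \calB\ :=\ \fb(V,V^0)\ =\ \bigoplus_kV_{k-1}^\perp\qquad\text{and}\qquad
  \calN\ :=\ \fn(V,V^0)\ =\ \bigoplus_kV_k^\perp\,.
\]
The group $B$ acts on both by left multiplication. Their total Chern classes are
equal, as $\prod(1+x_k)=1$.

Let $E=A^{-1}\Phi$ with $A\in GL_n(\C)$. The {\bf Schubert cell} $X^\circ_u(E)$
consists of the flags $fV^0$ with $Af\in B^-u$. It has codimension $\ell(u)$. We
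call such an $f$ an {\bf adapted frame} for $fV^0$.

Put $y:=\omega_0u$, with standard word $(i_1,\dotsc,i_l)$. A {\bf gallery} of type
$u$ is a sequence of flags $F^0,\dotsc,F^l$ in which $F^r$ and $F^{r-1}$ differ at
most in dimension $i_r$. The galleries with $F^0=E$ form the Bott--Samelson variety
$Z_u(E)$, a tower of $\mathbb{P}^1$-bundles. The map $\rho\colon Z_u(E)\to\Fl$
giving the last flag $V:=F^l$ is birational onto the closure of $X^\circ_u(E)$, and
it is an isomorphism over that cell~\cite{De74}. We omit $\rho^*$ from the
notation.

Let $F^{[k]}$ be the flag at the end of the $k$th block~\eqref{E:block}, with
$F^{[0]}=E$. Then $F^{[k]}_j=V_j$ for $j\leq k$. Define
\[
  W_k\ :=\ F^{[k]}_{k+m_k}\ =\ F^{[k-1]}_{k+m_k}\qquad\text{and}\qquad
  W'_k\ :=\ F^{[k-1]}_{k+m_k-1}\,,
\]
so that $V_k\subset W_k$ and $V_{k-1}\subset W'_k\subset W_k$. Our two bundles on
$Z_u(E)$ are
\[
  C\ :=\ \bigoplus_kW_k^\perp\ \subset\ \calN\qquad\text{and}\qquad
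  \wt C\ :=\ \bigoplus_k(W'_k)^\perp\ \subset\ \calB\,.
\]
We have $C\subset\wt C$, and the ranks are $\ell(u)$ and $\ell(u)+n$. Both are
stable under left multiplication by diagonal matrices.

\begin{lemma}\label{L:frames}
 At a point of $X^\circ_u(E)$ with adapted frame $f$, the fibers of $C$ and
 $\wt C$ are $\fn_uf^{-1}$ and $(\fh\oplus\fn_u)f^{-1}$. At every point of
 $Z_u(E)$, and for every $b\in U$,
 \[
    bC\ \subset\ \fn(E,\,bu^{-1}\Phi)\qquad\text{and}\qquad
    b\wt C\ \subset\ \fb(E,\,bu^{-1}\Phi)\,.
 \]
\end{lemma}

\begin{proof}
 Let $f_1,\dotsc,f_n$ be the columns of $f$. Then $E_i$ is spanned by the $f_j$
 with $y(j)\leq i$, and the gallery is $F^r=fy^{-1}s_{i_1}\dotsb s_{i_r}V^0$. The
 flag $F^{[k-1]}$ therefore lists $f_1,\dotsc,f_{k-1}$ and then the other $f_j$ in
 increasing order of $y(j)$. So $W_k$ is spanned by all $f_j$ except those for
 which $(k,j)$ is an inversion of $u$, and $W'_k$ omits $f_k$ as well. This is the
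 first assertion. Since $f^{-1}E=u^{-1}\Phi$, the inclusions hold over the cell.
 They hold everywhere by continuity.
\end{proof}

\begin{prop}\label{P:Segre}
 For $P\in\Lambda$ we have $\int_\Fl P\,c(\calB)=\langle P\rangle$. Furthermore,
 \[
    \rho_*\bigl(c(C)^{-1}\bigr)\ =\ G_u\qquad\text{and}\qquad
    \rho_*\bigl(c(\wt C)^{-1}\bigr)\ =\ H_u\,.
 \]
\end{prop}

\begin{proof}
 Write $x^r_j$ for the class $x_j$ of the flag $F^r$. Filter $W_k/V_k$ by the
 members of $F^{[k]}$, and $W'_k/V_{k-1}$ by those of $F^{[k-1]}$. The letter
 $i=i_r$ of the $k$th block contributes the subquotient $F^r_{i+1}/F^r_i$ to the
 first, and $F^{r-1}_i/F^{r-1}_{i-1}$ to the second. Hence
 \[
   c(\calN/C)\ =\ \prod_r\bigl(1+x^r_{i_r+1}\bigr)\qquad\text{and}\qquad
   c(\calB/\wt C)\ =\ \prod_r\bigl(1+x^{r-1}_{i_r}\bigr)\,.
 \]
 Pushing forward along the $r$th $\mathbb{P}^1$-bundle sends $Q(x^r)$ to
 $(\partial_{i_r}Q)(x^{r-1})$, and $x^0=0$. Therefore
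 \[
   \int_{Z_u(E)}\frac{P\,c(\calB)}{c(C)}\ =\ (p_yP)(0)\qquad\text{and}\qquad
   \int_{Z_u(E)}\frac{P\,c(\calB)}{c(\wt C)}\ =\ (q_yP)(0)\,.
 \]
 When $u$ is the identity, $C=0$ and $\rho$ is birational onto $\Fl$, which gives
 the first claim. The others now follow from Lemma~\ref{L:dual}, as the form
 $\langle PQ\rangle$ is nondegenerate.
\end{proof}

\section{An enumerative formula for the structure constants}\label{S:main}

Fix $u,v,w\in\calS_n$ and put
\[
   u_1:=u\,,\qquad u_2:=v\,,\qquad u_3:=\omega_0w\,,\qquad
   d:=\ell(w)-\ell(u)-\ell(v)\,.
\]
The {\bf data} of our problem are matrices $A_2,A_3\in GL_n(\C)$ and
$b_2,b_3\in U$, and an invertible diagonal matrix
$\eps=\diag(\eps_1,\dotsc,\eps_n)$. The {\bf unknowns} are
\[
  g\in U^-_{u_1}\,,\qquad t_2\in U_{u_2}\,,\quad t_3\in U_{u_3}\,,\qquad
  \nu_1\in\fn_{u_1}\,,\quad \nu_2\in\fn_{u_2}\,,\quad \nu_3\in\fn_{u_3}\,.
\]
The equations are
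\begin{gather}
  A_\alpha\,g\,t_\alpha^{-1}u_\alpha^{-1}\ \text{ is lower triangular, for }
     \alpha=2,3,\label{E:S1}\\
  \nu_1\ +\ b_2\nu_2t_2\ +\ b_3(\eps+\nu_3)t_3\ =\ \eps\,.\label{E:S2}
\end{gather}
Both sides of~\eqref{E:S2} are upper triangular with the same diagonal. So these
are $3N$ polynomial equations in $3N$ unknowns. We say that a statement holds for
$1\gg\eps_1\gg\dotsb\gg\eps_n>0$ if it holds whenever each $\eps_k$ is positive
and sufficiently small in terms of $\eps_1,\dotsc,\eps_{k-1}$ and the other data.

\begin{thm}\label{T:main}
 Choose $(A_2,A_3)$ general, and then $(b_2,b_3)$ general.
 \begin{enumerate}
 \item[(a)] For all $\eps$ in a Zariski neighborhood of the identity matrix, the
  system~\eqref{E:S1}--\eqref{E:S2} has exactly
  $(-1)^d\,\wt c^{\;\omega_0v}_{u,\,\omega_0w}$ solutions, and they are all simple.
 \item[(b)] For $1\gg\eps_1\gg\dotsb\gg\eps_n>0$, the conclusion of {\rm(a)} holds,
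  and exactly $(-1)^d\,c^w_{u,v}$ of the solutions lie in the polydisc
  \begin{equation}\label{E:disc}
     |g_{ik}|\ <\ \eps_{k+1}^{-1/2}\qquad\text{for all }1\leq k<i\leq n\,.
  \end{equation}
 \end{enumerate}
\end{thm}

\begin{ex}
 Let $u=213$, $v=132$, and $w=321$, so that $d=1$. We have
 \[
   \calG_{213}\cdot\calG_{132}\ =\ x_1(x_1+x_2-x_1x_2)\ =\
   \calG_{312}+\calG_{231}-\calG_{321}\,.
 \]
 The only other nonzero term of the sum~\eqref{E:ctilde} is
 $c^{321}_{312,132}=1$. We should thus find two solutions, one of them in the
 polydisc.

 Here $g_{21}=0$. Condition~\eqref{E:S1} for $\alpha=2$ makes $g_{32}$ an affine
 function of $z:=g_{31}$. For $\alpha=3$ it says that $t_3$ is the unitriangular
 factor in the $LU$-decomposition of $A_3g$, which gives
 $(t_3)_{13}=1/(z-z_1)$ and $(t_3)_{23}=\kappa/(z-z_2)$ with $z_1\neq z_2$. Also
 $\nu_3=0$, while $\nu_1$ and $\nu_2$ have one entry each. Multiplying~\eqref{E:S2}
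 by the row $(1,-(b_2)_{12},0)$ and by the column $e_3$ eliminates these entries,
 and leaves
 \[
    \frac{\eps_1}{z-z_1}\ +\ \frac{\kappa_2\,\eps_2}{z-z_2}\ +\ \kappa_3\,\eps_3\ =\ 0
 \]
 with nonzero constants $\kappa_2,\kappa_3$. When $\eps_1\gg\eps_2\gg\eps_3$, one
 root is close to $z_2$. The other has size about $\eps_1/\eps_3$, and it
 violates~\eqref{E:disc}.
\end{ex}

To prove the theorem, we interpret the solutions as zeros of a section of a
vector bundle. Put $A_1:=u$ and $E^\alpha:=A_\alpha^{-1}\Phi$. Thus $E^1$ is a
coordinate flag, $\fb(E^1,E^1)=u^{-1}\fb^-u$, and $X^\circ_u(E^1)=U^-_uV^0$. Let
$Z_\alpha:=Z_{u_\alpha}(E^\alpha)$, with its bundles $C_\alpha\subset\wt C_\alpha$,
and let
\[
   X\ :=\ Z_1\times_\Fl Z_2\times_\Fl Z_3\,.
\]
Write $X^\circ\subset X$ for the part over the intersection of the three cells.
By Kleiman's theorem~\cite{Kl74}, general $(A_2,A_3)$ have the following
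properties, which we assume from now on.
\begin{enumerate}
 \item[(K1)] The maps $Z_\alpha\to\Fl$ are mutually transverse, so that $X$ is
  empty or smooth of pure dimension $d$. Moreover, $X^\circ$ is dense in $X$.
 \item[(K2)] Any three Schubert cells, one for each flag $E^\alpha$, are mutually
  transverse.
\end{enumerate}
For $b=(b_2,b_3)\in U\times U$, consider the maps of bundles on $X$
\begin{align*}
 \Theta&\colon\ C_1\oplus C_2\oplus\wt C_3\ \longrightarrow\ \calB\,,&
   \xi&\longmapsto\xi_1+b_2\xi_2+b_3\xi_3\,,\\
 \wt\Theta&\colon\ \wt C_1\oplus C_2\oplus\wt C_3\ \longrightarrow\ \calB\oplus\fh\,,&
   \xi&\longmapsto(\xi_1+b_2\xi_2+b_3\xi_3,\ \diag\xi_1)\,,
\end{align*}
where $\diag\xi_1$ is the diagonal part of $\xi_1$. This part vanishes on $C_1$,
by Lemma~\ref{L:frames}. Let $\calE$ and $\wt\calE$ be the cokernels.

Let $O_k\subset\Fl$ be the open set where $V_j$ projects isomorphically to the
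first $j$ coordinates for each $j\leq k$, with $O_0=\Fl$. We use the same name for
its preimage in $X$. On $O_k$ there is a unique vector
$g_k=(0,\dotsc,0,1,*,\dotsc,*)^T$ in $V_k$, and on $O_{k-1}$ there is a unique
covector $r_k=(*,\dotsc,*,1,0,\dotsc,0)$ annihilating $V_{k-1}$. In each case the
$1$ is in position $k$. A point of $O_{k-1}$ lies in $O_k$ if and only if
$r_k(V_k)\neq0$. On $O_{n-1}=U^-V^0$, these are the columns of the matrix
$g\in U^-$ with $V=gV^0$ and the rows of $g^{-1}$. Consequently, on $O_k$,
\begin{equation}\label{E:rows}
   r_{k+1}\ =\ e^*_{k+1}-\sum_{j\leq k}g_{k+1,j}\,r_j\,.
\end{equation}

The cell $U^-_uV^0$ is closed in $O_{n-1}$, so it is the whole intersection of
$O_{n-1}$ with $\rho(Z_1)$. On this cell $g$ is an adapted frame. Let $\eta_k$ be
the matrix whose $k$th row is $r_k$ and whose other rows vanish. By
Lemma~\ref{L:frames} and continuity, $\eta_k$ is a section of $\wt C_1$ over
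$O_{k-1}$. Define
\[
   \sigma_k\ :=\ \text{the image of }\ \eps_1\eta_1+\dotsb+\eps_k\eta_k\ \text{ in }\calE\,.
\]
This is a section over $O_{k-1}$, and $\sigma_n$ is the image of $\eps g^{-1}$. The
following general position theorem is proved in Section~\ref{S:coincidence}.

\begin{thm}\label{T:general}
 There is a dense open set $\calU\subset U\times U$ such that the following hold
 for $b\in\calU$ and $\eps$ the identity matrix.
 \begin{enumerate}
  \item[(i)] The maps $\wt\Theta$ and $\Theta$ are injective on every fiber.
  \item[(ii)] For $1\leq k<n$, the section $\sigma_k$ has no zero in
    $O_{k-1}\setminus O_k$.
  \item[(iii)] The zeros of $\sigma_n$ are simple and lie in $X^\circ$.
 \end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Fix $b\in\calU$. By~(i), $\calE$ and $\wt\calE$ are vector bundles, of rank
 $N-\sum\ell(u_\alpha)=d$. By (K1) and Proposition~\ref{P:Segre},
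 \begin{equation}\label{E:Euler}
   \int_Xc_d(\calE)\ =\ \int_X\frac{c(\calB)}{c(C_1)\,c(C_2)\,c(\wt C_3)}
     \ =\ \langle G_uG_vH_{\omega_0w}\rangle\,,
 \end{equation}
 and likewise $\int_Xc_d(\wt\calE)=\langle H_uG_vH_{\omega_0w}\rangle$. These are
 the numbers~\eqref{E:c} and~\eqref{E:ctilde}. In particular, both vanish when $X$
 is empty.

 Left multiplication by $\eps^{-1}$ identifies the bundle $\calE$ for $b$ with the
 one for $\eps^{-1}b\eps$, and it carries $\sum\eps_j\eta_j$ to $\sum\eta_j$. So (ii)
 and (iii) hold whenever $\eps^{-1}b\eps\in\calU$. This is a Zariski open condition
 on $\eps$ that the identity satisfies. Suppose that it holds.

 By~\eqref{E:Bruhat} and (K2), the equations~\eqref{E:S1} define the smooth variety
 $X^\circ$, and $gt_\alpha^{-1}$ is an adapted frame for $E^\alpha$. By
 Lemma~\ref{L:frames}, $\sigma_n$ vanishes at a point of $X^\circ$ exactly when
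 \[
    \eps g^{-1}\ =\ \nu_1g^{-1}+b_2\nu_2t_2g^{-1}+b_3(h+\nu_3)t_3g^{-1}
 \]
 for some $\nu_\alpha\in\fn_{u_\alpha}$ and $h\in\fh$. Multiplying by $g$ and
 comparing diagonals gives $h=\eps$, so this is~\eqref{E:S2}. Since $\Theta$ is
 injective, our system defines the zero scheme of $\sigma_n$ on $X^\circ$. By~(iii),
 its solutions are simple and they account for all zeros of $\sigma_n$.

 (a) The constant $(0,\eps)$ gives a section of $\wt\calE$ on all of $X$. At a zero
 of this section, there is a matrix $\xi_1\in u^{-1}\fb^-u$ with diagonal $\eps$
 that lies in $\fb(V,V^0)$. It is invertible, so
 $V=\xi_1^{-1}V^0\in X^\circ_u(E^1)\subset O_{n-1}$. Over $O_{n-1}$ we have
 $\wt C_1=C_1\oplus\fh g^{-1}$. Hence $(\xi,h)\mapsto hg^{-1}-\xi$ induces an
 isomorphism $\wt\calE\to\calE$ there, and it takes our section to $\sigma_n$. The
 number of solutions is therefore $\int_Xc_d(\wt\calE)$.

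 (b) Choose a nonzero polynomial $F$ such that $F(\eps)\neq0$ implies that $\eps$ is
 invertible and $\eps^{-1}b\eps\in\calU$. We choose the $\eps_k$ one at a time, so
 that $F$ does not become identically zero when $\eps_1,\dotsc,\eps_k$ are
 substituted. This excludes finitely many values at each step. As $\sigma_k$
 involves only $\eps_1,\dotsc,\eps_k$, it then satisfies~(ii).

 Let $D\subset X$ be open in the classical topology, and let $\sigma$ be a
 continuous section of $\calE$ over $\overline D$ with no zero on $\partial D$. Write
 $e(\sigma,D)$ for its local Euler number. This integer is unchanged by a homotopy
 without zeros on $\partial D$, and by shrinking $D$ to a neighborhood of the zeros.
 It counts the zeros when $\sigma$ is holomorphic and they are simple. Put
 $D_0:=X$, and for $1\leq k<n$ put
 \[
   D_k\ :=\ \{x\in D_{k-1}\cap O_k\ :\ |g_{ik}|<\eps_{k+1}^{-1/2}\text{ for all }i>k\}\,.
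 \]
 Then $\overline D_k\subset O_k$. Indeed, a point of $\overline D_k$ lies in
 $O_{k-1}$ by induction, and a limit of the bounded vectors $g_k$ is a vector in
 $V_k$ on which $r_k$ takes the value $1$.

 We claim that for $k=1,\dotsc,n$,
 \begin{equation}\label{E:claim}
   \sigma_k\text{ has no zero on }\partial D_{k-1}\,,\quad\text{and}\quad
   e(\sigma_k,D_{k-1})=\int_Xc_d(\calE)\,.
 \end{equation}
 For $k=1$ this is clear, since $\sigma_1$ is defined on all of $X$. Suppose that it
 holds for some $k<n$. The zeros of $\sigma_k$ in $\overline D_{k-1}$ form a compact
 set, which lies in $D_{k-1}\cap O_k$ by~(ii). Choose an open neighborhood $D'$ of
 this set whose closure lies in $D_{k-1}\cap O_k$. For a Hermitian metric on $\calE$,
 there is a $\delta>0$ with $\|\sigma_k\|\geq\delta$ on
 $\overline D_{k-1}\setminus D'$. None of this depends upon $\eps_{k+1}$.

 For small $\eps_{k+1}$ we have $D'\subset D_k$. Hence $\|\sigma_k\|\geq\delta$ on
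 $\partial D_k$, and $e(\sigma_k,D_k)=e(\sigma_k,D_{k-1})$. In~\eqref{E:rows}, every
 quantity on the right other than $g_{k+1,k}$ is bounded on $\overline D_{k-1}$. So
 there is a constant $K$, independent of $\eps_{k+1}\leq1$, with
 \[
    \|\sigma_{k+1}-\sigma_k\|\ \leq\ K\,\eps_{k+1}^{1/2}\qquad\text{on }\overline D_k\,.
 \]
 When this is less than $\delta$, the linear homotopy from $\sigma_k$ to
 $\sigma_{k+1}$ has no zeros on $\partial D_k$. This proves~\eqref{E:claim} for $k+1$.

 Finally, $D_{n-1}$ is the part of $O_{n-1}$ where~\eqref{E:disc} holds, and the
 zeros of $\sigma_n$ are simple. By~\eqref{E:claim} for $k=n$, \eqref{E:Euler},
 and~\eqref{E:c}, there are $(-1)^dc^w_{u,v}$ of them in $D_{n-1}$.
\end{proof}

\section{Consequences and comparison with cohomology}\label{S:degree}

When $d=0$, the bundle $\calE$ is zero. Each point of the triple intersection then
extends to exactly one solution, and Theorem~\ref{T:main} reduces to Kleiman's
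count. Equations of the kind~\eqref{E:S1} are used for this case by Hein and
Sottile~\cite{HS17}. For $d>0$, the theorem gives a new proof of the following.

\begin{cor}[Brion~\cite{Br02}]
 For all $u,v,w\in\calS_n$, we have $(-1)^{\ell(w)-\ell(u)-\ell(v)}c^w_{u,v}\geq0$.
\end{cor}

The coefficients in the substitution formulas of~\cite[\S\S7--9]{LRS}, and the
$K$-theoretic quiver coefficients of~\cite{BSY}, are structure constants
$c^w_{u,v}$. Thus they too count solutions of~\eqref{E:S1}--\eqref{E:S2}.

For $\calH$-polynomials the result has a particularly simple form. Take $\eps$ to
be the identity matrix, and solve the equations for the data:
\[
  A_\alpha=\beta_\alpha u_\alpha t_\alpha g^{-1}\quad(\alpha=2,3)\,,\qquad
  b_3=(1-\nu_1-b_2\nu_2t_2)\,t_3^{-1}(1+\nu_3)^{-1}\,,
\]
where $\beta_2,\beta_3\in\fb^-$. Only unitriangular matrices are inverted, so this
defines a polynomial map with integer coefficients,
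\[
  \Psi\colon\ (g,t_2,t_3,\nu_1,\nu_2,\nu_3,\beta_2,\beta_3,b_2)\ \longmapsto\
  (A_2,A_3,b_2,b_3)\,.
\]
Its source and target are affine spaces of dimension $m:=3n^2-n$. Let $J$ be its
Jacobian determinant.

\begin{cor}\label{C:degree}
 A general fiber of\/ $\Psi$ has $|\wt c^{\;\omega_0v}_{u,\,\omega_0w}|$ points, and
 \[
    |\wt c^{\;\omega_0v}_{u,\,\omega_0w}|\ =\ \frac1{\pi^m}\int_{\C^m}|J|^2\,e^{-\|\Psi\|^2}\,.
 \]
 Whether a structure constant for $\calH$-polynomials is nonzero can be decided in
 randomized polynomial time, with one-sided error. The same is true of whether
 $c^w_{u',v}\neq0$ for some $u'\geq u$.
\end{cor}

\begin{proof}
 The fibers of $\Psi$ over invertible $A_2,A_3$ are the solution sets of
 Theorem~\ref{T:main}(a), and the integral formula is a change of variables. In
 particular, the constant is nonzero if and only if $J$ is not the zero polynomial.
 The degree of $J$ is $O(n^3)$, and $J$ can be evaluated at an integer point in
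 polynomial time. So it suffices to evaluate it at a random point. The last
 statement follows from~\eqref{E:ctilde}, whose terms are nonnegative.
\end{proof}

For $d=0$ this recovers the type $A$ case of the theorem of Pak and
Robichaux~\cite{PR25}.

\begin{rem}
 If $b_\alpha$ is replaced by $t_\alpha^{-1}$, then $b_\alpha\fn_{u_\alpha}t_\alpha$
 becomes the conormal space to a Schubert cell, written in the frame $g$. Sums of
 such spaces appear in Purbhoo's criterion~\cite{Pu06}. Holding $b_\alpha$ fixed
 while the flag moves is what brings in $K$-theory.

 We have no useful bound on how small the $\eps_k$ must be in
 Theorem~\ref{T:main}(b). For this reason we obtain no algorithm for the vanishing
 of a single $c^w_{u,v}$.
\end{rem}

\section{A coincidence theorem and general position}\label{S:coincidence}

We now prove Theorem~\ref{T:general}. The key is the following statement, which
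extends the fact that an endomorphism of a smooth projective rational variety has
a fixed point.

\begin{thm}\label{T:coincidence}
 Let $Y$ be an irreducible smooth complex projective variety with
 $H^i(Y,\calO_Y)=0$ for $i>0$, and let $X\subset Y$ be a smooth closed subvariety,
 possibly disconnected. If a closed subvariety $\Gamma\subset Y\times X$ maps onto
 $Y$, then $(x,x)\in\Gamma$ for some $x\in X$.
\end{thm}

\begin{proof}
 Replacing $\Gamma$ by a subvariety, and $X$ by a component, we may assume that both
 are irreducible and that $\Gamma\to Y$ is generically finite, of degree $a>0$. Then
 $\Gamma$ has codimension $d:=\dim X$. We use analytic sheaf cohomology. The current
 of integration over $\Gamma$ defines a Dolbeault class
 $\gamma\in H^d(Y\times X,\Omega^d)$, whose restriction to the complement of $\Gamma$
 is zero~\cite[Ch.~3, \S1]{GH78}.

 Let $\mathrm{pr}\colon Y\times X\to X$ be the projection. The sheaf
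 $\mathrm{pr}^*\Omega^d_X$ is a direct summand of $\Omega^d$. Let $\gamma'$ be the
 corresponding component of $\gamma$, which also vanishes off $\Gamma$. By the
 K\"unneth formula and the hypothesis on $Y$,
 \[
    H^d(Y\times X,\ \mathrm{pr}^*\Omega^d_X)\ =\ H^d(X,\Omega^d_X)\,,
 \]
 so $\gamma'=\mathrm{pr}^*\theta$ for some class $\theta$ on $X$. For any holomorphic
 section $s$ of $\mathrm{pr}$, the identification
 $s^*\mathrm{pr}^*\Omega^d_X=\Omega^d_X$ gives $s^*\gamma'=\theta$.

 For a constant section $x\mapsto(y,x)$, the other summands of $\Omega^d$ pull back
 to zero as differential forms. So $\theta$ is the restriction of $\gamma$ to
 $\{y\}\times X$, and $\int_X\theta=a\neq0$. If the section $x\mapsto(x,x)$ avoided
 $\Gamma$, it would pull $\gamma'$ back to zero, and we would have $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
 We may assume that $X$ is nonempty. Let $Y$ be the variety of triples of galleries,
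 of types $u_1$, $u_2$, and $u_3$, which end at a common flag, and of which the first
 begins at $E^1$. The other two may begin anywhere. Building them backwards from the
 common flag shows that $Y$ is a tower of $\mathbb{P}^1$-bundles over $Z_1$. So $Y$
 satisfies the hypotheses of Theorem~\ref{T:coincidence}. For $y\in Y$, write $V^y$
 for the common last flag and $E^{y,\alpha}$ for the three first flags. Then $X$ is
 the subvariety of $Y$ where $E^{y,2}=E^2$ and $E^{y,3}=E^3$.

 For $0\leq k<n$, let $\Gamma_k\subset Y\times X$ be the set of pairs $(y,x)$ for
 which there are matrices $\zeta_1,\zeta_2,\zeta_3$, not all zero, with the following
 properties. Here $V$ is the last flag of $x$.
 \begin{enumerate}
  \item[(1)] $\zeta_1+\zeta_2+\zeta_3=0$.
  \item[(2)] $\zeta_\alpha\in\fb(V,V^y)\cap\fb(E^\alpha,E^{y,\alpha})$ for each
    $\alpha$, and $\zeta_2\in\fn(V,V^y)$.
  \item[(3)] The diagonal of $\zeta_1$ is a scalar multiple of
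    $(1,\dotsc,1,0,\dotsc,0)$, with $k$ ones.
  \item[(4)] If $k\geq1$, then $\zeta_1V_j\subset V^y_{j-1}$ for all $j\geq k$.
 \end{enumerate}
 These conditions are closed, and they are linear in $(\zeta_1,\zeta_2,\zeta_3)$. So
 $\Gamma_k$ is the image of a projective variety, and it is closed.

 We claim that $\Gamma_k$ contains no pair $(x,x)$. At such a pair, $\zeta_\alpha$
 preserves both $V$ and $E^\alpha$. Since $E^1$ is a coordinate flag, the eigenvalues
 of $\zeta_1$ are its diagonal entries. If $k=0$, they vanish by~(3). If $k\geq1$,
 then at least $n-k+1$ of them vanish by~(4), and so all vanish by~(3). Thus
 $\zeta_1\in\fn(V,V)$. By (1) and~(2), $\zeta_2$ and $\zeta_3$ lie in $\fn(V,V)$ as
 well. Being nilpotent, $\zeta_\alpha$ then lies in
 $\fn(V,V)\cap\fn(E^\alpha,E^\alpha)$. Under the trace form, this is the conormal
 space at $V$ to the Schubert cell of $E^\alpha$ that contains $V$. By (K2), these
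 three spaces are linearly independent. So (1) forces every $\zeta_\alpha$ to vanish,
 which proves the claim.

 By Theorem~\ref{T:coincidence}, the union $Y'$ of the images of the $\Gamma_k$ is a
 proper closed subset of $Y$. The group $U^-_u$ fixes $E^1$ and so acts on $Y$. It
 preserves $Y'$, because left multiplication by $U^-_u$ does not change the diagonal
 of a matrix in $u^{-1}\fb^-u$.

 For $b=(b_2,b_3)\in U\times U$, let $y(b)\in Y$ be the point with
 \[
    V^{y(b)}=V^0\qquad\text{and}\qquad
    E^{y(b),\alpha}=b_\alpha u_\alpha^{-1}\Phi\quad(\alpha=2,3)\,.
 \]
 The three galleries are determined by their ends, as
 $V^0\in X^\circ_{u_\alpha}(E^{y(b),\alpha})$. The $U^-_u$-translates of the points
 $y(b)$ fill out the dense open set of $Y$ where
 $V^y\in X^\circ_{u_\alpha}(E^{y,\alpha})$ for all $\alpha$. Hence
 $\calU':=\{b\mid y(b)\notin Y'\}$ is open and nonempty. Let $b\in\calU'$.

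 (i) Suppose that $(\xi_1,\xi_2,\xi_3)\neq0$ is in the kernel of $\wt\Theta$ at $x$.
 By Lemma~\ref{L:frames}, the matrices $(\xi_1,b_2\xi_2,b_3\xi_3)$ show that
 $(y(b),x)\in\Gamma_0$, a contradiction. The injectivity of $\Theta$ follows, as
 $\diag\xi_1=0$ for $\xi_1\in C_1$.

 (ii) Suppose that $\sigma_k(x)=0$ for some $x\in O_{k-1}\setminus O_k$. Then
 \[
    \eta_1+\dotsb+\eta_k\ =\ \xi_1+b_2\xi_2+b_3\xi_3
 \]
 with $\xi_1\in C_1$, $\xi_2\in C_2$, and $\xi_3\in\wt C_3$. Put
 $\zeta_1:=\xi_1-\eta_1-\dotsb-\eta_k\in\wt C_1$, $\zeta_2:=b_2\xi_2$, and
 $\zeta_3:=b_3\xi_3$. Then (1) holds, and (2) holds for $y=y(b)$ by
 Lemma~\ref{L:frames}. The diagonal of $\zeta_1$ is $-(1,\dotsc,1,0,\dotsc,0)$, so (3)
 holds and $\zeta_1\neq0$. Since $x\notin O_k$, we have $r_k(V_k)=0$. Together with
 $\xi_1\in\calN$, this gives~(4). Thus $(y(b),x)\in\Gamma_k$, a contradiction.

 (iii) Let $M$ be the variety of tuples $(x,\xi_1,\xi_2,\xi_3)$ in which
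 $x\in X\cap O_{n-1}$, the $\xi_\alpha$ lie in the fibers of $C_1$, $C_2$, and
 $\wt C_3$ at $x$, and $\xi_3g\in U$. The last condition says that the $k$th row of
 $\xi_3$, which ranges over $(W'_k)^\perp$, takes the value $1$ on $g_k$. So $M$ is a
 bundle of affine spaces of dimension $\sum\ell(u_\alpha)=N-d$ over the open subset of
 $X\cap O_{n-1}$ where $g_k\notin W'_k$ for every $k$. It is therefore smooth of pure
 dimension $N$, or empty. By (K1), the part of $M$ that does not lie over $X^\circ$ has
 smaller dimension. Consider the map
 \[
   M\times U\ \longrightarrow\ U\times U\,,\qquad
   (x,\xi,b_2)\ \longmapsto\ \bigl(b_2,\ (1-\xi_1g-b_2\xi_2g)(\xi_3g)^{-1}\bigr)\,.
 \]
 Its fiber over $b$ is defined by the equation $\xi_1+b_2\xi_2+b_3\xi_3=g^{-1}$, which
 itself implies that $\xi_3g\in U$. For $b\in\calU'$, this fiber is the zero scheme of
 $\sigma_n$, by~(i). By generic smoothness and a count of dimensions, the fibers over
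 some dense open set $\calU\subset\calU'$ are finite and reduced, and they lie over
 $X^\circ$.
\end{proof}

\end{document}
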